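# A short proof of scattering for the quintic NLS outside a strictly convex obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Killip, Visan and Zhang proved global well-posedness and scattering for the defocusing energy-critical Schrödinger equation outside a strictly convex obstacle in $\mathbb R^3$. We give a short proof of their theorem. Like theirs, it starts from the Euclidean theorem and from Ivanovici's Strichartz estimate. Beyond these it uses only elementary tools. In particular it needs no profile decomposition, wave packet decomposition, equivalence of Sobolev spaces, or dispersive estimate.

## 1. Introduction

Let $K\subset\mathbb R^3$ be a smooth compact strictly convex obstacle and let $\Omega=\mathbb R^3\setminus K$. For an open set $U$, let $\Delta_U$ be the Dirichlet Laplacian. Let $H(U)$ be the closure of $C_c^\infty(U)$ in $\dot H^1(\mathbb R^3)\subset L^6$, with norm $\|f\|_H=\|\nabla f\|_2$. We consider

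$$iu_t+\Delta_Uu=F(u):=|u|^4u,\qquad E(u)=\int\tfrac12|\nabla u|^2+\tfrac16|u|^6\,dx. \tag{1.1}$$

A *strong solution* on an interval $I$ is a function in $C(I;H(U))\cap L^5_{\rm loc}(I;L^{30})$ that satisfies Duhamel's formula.

**Theorem 1** (Killip–Visan–Zhang [13]). *For every $u_0\in H(\Omega)$ there is a unique global strong solution of (1.1) in $\Omega$ with $u(0)=u_0$. It satisfies*

$$\iint_{\mathbb R\times\Omega}|u|^{10}\,dx\,dt\le C(E(u_0)),$$

*and there are $u_\pm\in H(\Omega)$ such that $\|u(t)-e^{it\Delta_\Omega}u_\pm\|_H\to0$ as $t\to\pm\infty$.*

Apart from textbook facts, we use two published results. Both are also inputs to [13]. Call $(q,p)$ *admissible* if $\frac2q+\frac3p=\frac32$ and $2<q<\infty$.

**Theorem A** (Ivanovici [8, Theorem 1.7]). *For admissible $(q,p)$, $\ \|e^{it\Delta_\Omega}f\|_{L^q(\mathbb R;L^p)}\lesssim\|f\|_2$.*

**Theorem B** (Colliander–Keel–Staffilani–Takaoka–Tao [3]). *For $U=\mathbb R^3$, every $u_0\in\dot H^1(\mathbb R^3)$ is the initial value of a solution of (1.1) in $C(\mathbb R;\dot H^1)\cap L^4(\mathbb R;L^\infty)$.*

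Theorem B is Theorem 1.1 of [3], together with the Strichartz bounds noted after Corollary 1.2 there. These include $L^4L^\infty$ by [3, Lemma 3.1].

### Previous work

Small data were treated in [1, 8], and radial data outside a ball in [16]. To my knowledge, the only complete proof of Theorem 1 is the original one. It occupies 154 journal pages and also relies on the harmonic analysis of [14]. It follows the concentration compactness scheme of Kenig and Merle [12]. Later work on related problems, such as [11, 15, 17], also uses profile decompositions.

Ivanovici and Lebeau [10] announced the $L^1\to L^\infty$ dispersive estimate in $\Omega$. The detailed proof [9], which uses diffractive parametrices, covers the ball and defers the general case. Such an estimate would shorten the linear part of [13]. A remark in [9] mentions a reproof based on it, but the only one I know, [18], concerns the subcritical cubic equation. We do not use this estimate.

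### What is new

The statement is that of [13]. The contribution is the proof, which has two new steps.

1. **Weak limits at the smallest scale (Section 5).** We rescale a solution at the smallest scale at which it concentrates. Its high frequencies are then harmless, so it can be compared with other solutions by a simple $L^2$ estimate. We deduce that, at the critical energy, failure to scatter passes to every nonzero weak limit. This replaces the linear and nonlinear profile decompositions, the three embedding theorems, and the $\dot H^1$ stability theory of [13].

2. **A method of images for convex obstacles (Section 4).** To show that linear waves do not refocus, we fold the free wave along the reflected rays. One explicit formula satisfies the boundary condition exactly and solves the equation up to $O(t^{-2})$ in $L^2$. Together with the pseudoconformal inequality, this replaces the Gaussian parametrices of [13, Section 4].

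Several ideas are borrowed. Induction on energy by removing a dispersed bubble, and the truncated Morawetz inequality, are due to Bourgain [2]. The norm $L^4L^\infty$ was used on domains by Blair, Smith and Sogge [1], and Lemma 2.1 is a variant of [3, Lemma 3.1]. Limits of rescaled domains appear in [4, 13], and extinction lemmas in [7, 11, 13]. The pseudoconformal law is due to Ginibre and Velo [5]; for exterior domains see [6]. The divergence of reflected rays is also the geometric fact behind [13]. Everything we need from these sources is proved below.

## 2. Preliminaries

Functions are extended by zero to $\mathbb R^3$. The symbol $\rightharpoonup$ denotes weak convergence in $\dot H^1(\mathbb R^3)$, and $\Delta$ is the Euclidean Laplacian.

### Domains

A *copy* of $\Omega$ is a set $\mathbb R^3\setminus(sK+c)$ with $s>0$ and $c\in\mathbb R^3$. A *flat domain* is $\mathbb R^3$, or $\mathbb R^3$ minus a point, or an open half-space. From now on $U$ is a copy or a flat domain. In all these cases $H(U)$ consists of the functions in $\dot H^1(\mathbb R^3)$ that vanish a.e. off $U$. Removing a point from $\mathbb R^3$ changes neither $H$ nor the Laplacian.

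By scaling, the Euclidean Strichartz estimate, and odd reflection, Theorem A holds in every $U$ with a uniform constant. By odd reflection, Theorem B holds in every flat domain.

Any sequence of copies $U_n=\mathbb R^3\setminus K_n$, with $K_n=s_nK+c_n$, has a subsequence of one of the following types.

1. $\operatorname{dist}(0,K_n)\to\infty$. Put $U=\mathbb R^3$.
2. $s_n\to0$ and $c_n\to c$. Put $U=\mathbb R^3\setminus\{c\}$.
3. $s_n\to s\in(0,\infty)$ and $c_n\to c$. Put $U=\mathbb R^3\setminus(sK+c)$.
4. $s_n\to\infty$, and there are $z_n\in\partial K_n$ with $z_n\to z$ whose outward normals satisfy $\nu_n\to\nu$. Put $U=\{x:(x-z)\cdot\nu>0\}$.
5. $\operatorname{dist}(0,U_n)\to\infty$.

For types 1–4 we write $U_n\to U$. Then each compact subset of $U$ lies in $U_n$ for large $n$, and weak limits of functions $f_n\in H(U_n)$ lie in $H(U)$. For types 3 and 4 the boundaries converge smoothly on compact sets. For type 5 all such weak limits are zero.

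### The $L^4L^\infty$ estimate

The maximum principle gives $|e^{r^2\Delta_U}f|\le e^{r^2\Delta}|f|$, and hence

$$\|e^{r^2\Delta_U}f\|_\infty\lesssim r^{-3/p}\|f\|_p. \tag{2.1}$$

We measure concentration at scale $r$ by the seminorm

$$\mu(f,r)=r^{1/2}\big\|e^{r^2\Delta}|f|\big\|_\infty\lesssim\|f\|_6,$$

which does not depend on the domain. For $r\in2^{\mathbb Z}$ put

$$Q_r=e^{r^2\Delta_U}-e^{4r^2\Delta_U},\qquad Z(f)=\sup_{r\in2^{\mathbb Z}}r^{-1/6}\|Q_rf\|_\infty .$$

**Lemma 2.1.** *For $f\in H(U)$,*

$$\|f-e^{\Delta_U}f\|_\infty^4\lesssim Z(f)^3\sup_{0<r\le1}\mu(f,r). \tag{2.2}$$

*If $iu_t+\Delta_Uu=G$ in the Duhamel sense on an interval containing $t_0$, then on that interval*

$$\|u\|_{L^\infty H}+\|Z(u)\|_{L^3_t}+\|u\|_{L^4L^\infty}\lesssim\|u(t_0)\|_H+\|G\|_{L^1H}. \tag{2.3}$$

*The constants do not depend on $U$.*

*Proof.* We have $f=\sum_rQ_rf$ and $f-e^{\Delta_U}f=\sum_{r\le1/2}Q_rf$. Also

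$$\|Q_rf\|_\infty\le\min\big\{r^{-1/2}(\mu(f,r)+\mu(f,2r)),\ r^{1/6}Z(f)\big\}.$$

Since $\sum_r\min\{ar^{-1/2},br^{1/6}\}\lesssim a^{1/4}b^{3/4}$, we obtain (2.2), and also $\|f\|_\infty^4\lesssim Z(f)^3\|f\|_H$.

By the last inequality and Minkowski's inequality, (2.3) reduces to $\|Z(e^{it\Delta_U}f)\|_{L^3_t}\lesssim\|f\|_H$. Write $Q_r=e^{r^2\Delta_U/2}\widetilde Q_r$, where $\widetilde Q_r=e^{r^2\Delta_U/2}-e^{7r^2\Delta_U/2}$. By (2.1) and Theorem A with $(q,p)=(3,\frac{18}5)$,

$$r^{-1/6}\|Q_re^{it\Delta_U}f\|_{L^3L^\infty}\lesssim r^{-1}\|\widetilde Q_rf\|_2.$$

The spectral theorem gives $\sum_rr^{-2}\|\widetilde Q_rf\|_2^2\lesssim\|f\|_H^2$. Now bound the supremum defining $Z$ by the $\ell^3$ norm, and use $\ell^2\subset\ell^3$. ∎

### Local theory

Put

$$S_I(u)=\int_I\|u(t)\|_\infty^4\,dt,\qquad \|u\|_{W(I)}=\|u\|_{L^4(I;L^3)}+\|u\|_{L^5(I;L^{30/11})}.$$

Both pairs of exponents in $W$ are admissible. By a *solution* we mean a function $u\in C(I;H(U))$ that satisfies Duhamel's formula and has $S_J(u)<\infty$ for every compact $J\subset I$. Since

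$$\|f\|_{30}^5\le\|f\|_\infty^4\|f\|_6,\qquad\|f\|_{10}^{10}\le\|f\|_\infty^4\|f\|_6^6, \tag{2.4}$$

every solution is a strong solution. The rescaling $\lambda^{1/2}u(t_0+\lambda^2t,x_0+\lambda x)$ and the time reversal $\bar u(-t,x)$ map solutions to solutions, and they preserve $E$ and $S$.

**Lemma 2.2.**

*(a) Let $u,v$ be strong solutions on $I=[t_0,t_1]$ with $L^5L^{30}$ norms at most $B$. If $g=u(t_0)-v(t_0)\in L^2$, then*

$$\|u-v\|_{W(I)}\le C(B)\,\|e^{i(t-t_0)\Delta_U}g\|_{W(I)},$$

*with $C(B)$ independent of $U$ and $I$. In particular, strong solutions are unique.*

*(b) Every $u_0\in H(U)$ is the initial value of a maximal solution, and its energy is conserved. If $S$ is finite on the forward lifespan $[0,T_+)$, then $T_+=\infty$ and $e^{-it\Delta_U}u(t)$ converges in $H(U)$ as $t\to\infty$. The same holds backward in time.*

*Proof.* (a) Since $\|F(u)\|_2\le\|u\|_6^{5/2}\|u\|_{30}^{5/2}$, both $F(u)$ and $F(v)$ lie in $L^1(I;L^2)$. So $u-v\in W(I)$ by Theorem A and Minkowski's inequality. On any subinterval, Hölder's inequality gives

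$$\|F(u)-F(v)\|_{L^1L^2}\lesssim\big(\|u\|_{L^5L^{30}}+\|v\|_{L^5L^{30}}\big)^4\|u-v\|_{L^5L^{30/11}}.$$

Split $I$ into $O_B(1)$ consecutive intervals $I_j$ on which the first factor is small. Put $d_j=\|u-v\|_{W(I_j)}$ and $\varepsilon=\|e^{i(t-t_0)\Delta_U}g\|_{W(I)}$. Duhamel's formula from $t_0$ gives $d_j\le\varepsilon+\frac12\sum_{k\le j}d_k$. Hence $d_j\le2^j\varepsilon$.

(b) With $N=\|f\|_\infty+\|g\|_\infty$, the chain rule gives

$$\|F(f)-F(g)\|_H\lesssim N^4\|f-g\|_H+N^3\|g\|_H\|f-g\|_\infty.$$

Take $\varepsilon$ small in terms of $\|u_0\|_H$, and a neighbourhood $I$ of $0$ on which $\|e^{it\Delta_U}u_0\|_{L^4L^\infty}\le\varepsilon$. By (2.3), the Duhamel map is a contraction on

$$\{u\in C(I;H(U)):\ \|u\|_{L^\infty H}\le2\|u_0\|_H,\ \|u\|_{L^4L^\infty}\le2\varepsilon\}.$$

This gives local existence.

For energy conservation, put $w=e^{\varepsilon\Delta_U}u$ and $D=F(w)-e^{\varepsilon\Delta_U}F(u)$. Then

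$$\big|\tfrac d{dt}E(w)\big|=|\operatorname{Re}\langle D,w_t\rangle_{L^2}|\le\|D\|_H\|u\|_H+\|D\|_2\|F(u)\|_2.$$

The right side tends to $0$ for a.e. $t$ as $\varepsilon\to0$. On compact intervals it is dominated by $C\|u(t)\|_\infty^4$. So $E(u)$ is constant.

If $S_{[0,T_+)}(u)<\infty$, it follows that $F(u)\in L^1([0,T_+);H)$. Hence $e^{-it\Delta_U}u(t)$ converges as $t\to T_+$, and local existence forces $T_+=\infty$. ∎

### Weak limits

**Lemma 2.3.** *Let $U_n\to U$.*

*(a) Let $u_n$ be solutions on $[0,T]\times U_n$ with $E(u_n)$ and $S_{[0,T]}(u_n)$ bounded, and let $u_n(0)\rightharpoonup\phi$. Then the solution $v$ in $U$ with $v(0)=\phi$ exists on $[0,T]$, and $u_n(t)\rightharpoonup v(t)$ for each $t\in[0,T]$.*

*(b) If $\psi\in C_c^\infty(U)$, then $e^{it\Delta_{U_n}}\psi\to e^{it\Delta_U}\psi$ strongly in $L^2\cap\dot H^1$ for each $t\ge0$.*

*Proof.* (a) For $\zeta\in C_c^\infty(U)$ and large $n$,

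$$\frac d{dt}\int u_n\bar\zeta=-i\int\big(\nabla u_n\cdot\nabla\bar\zeta+F(u_n)\bar\zeta\big)=O(\|\zeta\|_H).$$

All weak cluster points of $u_n(t)$ lie in $H(U)$. So by Arzelà–Ascoli, a subsequence satisfies $u_n(t)\rightharpoonup v(t)\in H(U)$ for all $t$. By Rellich's theorem $u_n(t)\to v(t)$ in $L^5_{\rm loc}$, so the time-integrated identity passes to $v$. Fatou's lemma gives $S_{[0,T]}(v)<\infty$, and thus $F(v)\in L^1H$.

Put

$$w(t)=v(t)-e^{it\Delta_U}\phi+i\int_0^te^{i(t-s)\Delta_U}F(v(s))\,ds.$$

Then $w\in L^\infty H$, and $w(t)=i\int_0^t\Delta w\,ds$ in the dual space $H(U)^*$. Since $H\cap H^*\subset L^2$, we have $w\in L^\infty H^1_0\cap W^{1,\infty}H^{-1}$. Therefore $\frac d{dt}\|w\|_2^2=0$, so $w=0$ and $v$ is a solution. By uniqueness, the whole sequence converges.

(b) The same argument with $F=0$ gives weak convergence. The $L^2$ and $\dot H^1$ norms of all the functions involved equal those of $\psi$, so the convergence is strong. ∎

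## 3. Two virial estimates

Put $m(f)=\int\langle x\rangle^{-7}|f|^2\,dx$, where $\langle x\rangle=(1+|x|^2)^{1/2}$. By Rellich's theorem and Hölder's inequality, $f_n\rightharpoonup f$ implies $m(f_n)\to m(f)$.

**Lemma 3.1.** *Let $U$ be a copy of $\Omega$.*

*(a) Suppose $0\notin U$ and $u$ is a solution on $[0,\infty)\times U$. Then $m(u(t))$ is Lipschitz in $t$, and $\int_0^Tm(u(t))\,dt\le C(E(u))\sqrt T$ for $T\ge1$.*

*(b) If $z\notin U$ and $\psi\in C_c^\infty(U)$, then $\|e^{it\Delta_U}\psi\|_6\le Ct^{-1}\|(x-z)\psi\|_2$ for $t>0$, with $C$ an absolute constant.*

*Proof.* In (b) we translate so that $z=0$. In both parts, convexity then gives $x\cdot\nu\ge0$ on $\partial U$, where $\nu$ is the outward normal of the obstacle.

Let $X=h(x)x$ with $0\le h\in C_c^\infty(\mathbb R^3)$, and put $M_X(t)=\operatorname{Im}\int\bar u\,X\cdot\nabla u$. If $u\in C_tH$ solves $iu_t+\Delta_Uu=G\in L^1H$, then for $a<b$

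$$M_X(b)-M_X(a)\ge\int_a^b\!\!\int\Big[2\partial_jX_k\operatorname{Re}(\partial_j\bar u\,\partial_ku)-\tfrac12|u|^2\Delta\operatorname{div}X+\operatorname{Re}\big(\bar G\,(2X\cdot\nabla u+u\operatorname{div}X)\big)\Big]. \tag{3.1}$$

To see this for smooth $u$, integrate the identity

$$\partial_t\operatorname{Im}(\bar u\partial_ku)=-2\partial_j\operatorname{Re}(\partial_j\bar u\,\partial_ku)+\tfrac12\partial_k\Delta|u|^2+\operatorname{Re}(\bar G\partial_ku-\bar u\partial_kG)$$

against $X_k$. The boundary terms add up to $\int_{\partial U}(X\cdot\nu)|\partial_\nu u|^2\ge0$. For general $u$, apply this to $e^{\varepsilon\Delta_U}u$, which is smooth in $x$ up to the boundary, and let $\varepsilon\to0$.

We also use local conservation of mass. For $G=0$ or $G=F(u)$, and real $g\in C_c^\infty(\mathbb R^3)$,

$$\frac d{dt}\int g|u|^2=2\operatorname{Im}\int\bar u\,\nabla g\cdot\nabla u. \tag{3.2}$$

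Fix a smooth cutoff $\chi\ge0$ that equals $1$ for $|x|\le1$ and $0$ for $|x|\ge2$.

(a) By truncation, (3.2) holds for $g=\langle x\rangle^{-7}$. Its right side is at most $2\|\nabla g\|_3\|u\|_6\|\nabla u\|_2$ in size, so $m(u(t))$ is Lipschitz.

Take $X=\chi(x/R)\,x/\langle x\rangle$ in (3.1), with $R\ge1$. The term containing $G=F(u)$ integrates to $\frac23\int|u|^6\operatorname{div}X$. For $|x|\le R$, the matrix $(\partial_jX_k)$ is positive definite and $-\Delta\operatorname{div}X=15\langle x\rangle^{-7}$. For $|x|\ge R$, we have $|\partial^\alpha X|\lesssim R^{-|\alpha|}$. Moreover, with constants depending on $E(u)$,

$$\int_{|x|\le2R}|u|^2\lesssim R^2,\qquad|M_X|\lesssim R,\qquad\int_{|x|\ge R}\langle x\rangle^{-7}|u|^2\lesssim R^{-5}.$$

Hence $\int_0^Tm(u)\,dt\lesssim R+T/R$. Take $R=\sqrt T$.

(b) Let $u=e^{it\Delta_U}\psi$. Put $P(t)=\|xu\|_2^2$ and $M(t)=\operatorname{Im}\int\bar u\,x\cdot\nabla u$. The usual truncation of $|x|^2$ in (3.2) shows that $P$ is finite and $P'=4M$. Taking $X=\chi(x/R)x$ in (3.1) and letting $R\to\infty$ gives

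$$M(s)\le M(t)-2(t-s)\|\nabla\psi\|_2^2\qquad(s\le t).$$

Integrating over $0\le s\le t$, we find

$$\|(x+2it\nabla)u\|_2^2=P(t)-4tM(t)+4t^2\|\nabla\psi\|_2^2\le P(0).$$

The left side equals $4t^2\|\nabla(e^{-i|x|^2/4t}u)\|_2^2$. Sobolev's inequality finishes the proof. ∎

## 4. Linear waves do not refocus

**Proposition 4.1.** *Let $U_n\to U$ and $\psi\in C_c^\infty(U)$, and put $\ell_n(t)=e^{it\Delta_{U_n}}\psi$. After passing to a subsequence,*

$$\lim_{T\to\infty}\ \limsup_{n\to\infty}\ \|\ell_n\|_{W([T,\infty))}=0.$$

Let $D_n=\operatorname{dist}(0,K_n)$, and let $(q,p)$ be admissible. If $D_n$ is bounded, apply Lemma 3.1(b) with $z$ the point of $K_n$ nearest to $0$. This gives

$$\|\ell_n(t)\|_p^q\le\|\psi\|_2^{q-2}\|\ell_n(t)\|_6^2\lesssim t^{-2}$$

uniformly in $n$, and the proposition follows.

So assume that $D_n\to\infty$, in which case $U=\mathbb R^3$. The obstacles $K_n/D_n$ are at distance $1$ from the origin. Pass to a subsequence along which they are of type 2, 3 or 4. They then converge to a set $K_*\not\ni0$, which is a point, a translated dilate of $K$, or a closed half-space. Let $\Gamma$ be the closure of $\bigcup_{s>0}sK_*$. This is a convex cone, so $\partial\Gamma$ has measure zero. Also $0\in\partial\Gamma$.

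For $A\in L^2(\mathbb R^3)$ put

$$V_A(t,x)=t^{-3/2}e^{i|x|^2/4t}A(x/t).$$

Then $\|V_A(t)\|_2=\|A\|_2$, and for smooth $A$ a direct calculation gives

$$(i\partial_t+\Delta)V_A=t^{-2}V_{\Delta A}. \tag{4.1}$$

**Lemma 4.2.** *Let $A\in C_c^\infty(\mathbb R^3\setminus\partial\Gamma)$. There is a constant $C$ such that, for all large $n$, there is a smooth function $w_n$ on $[1,\infty)\times\overline{U_n}$ with the following properties:*

- *$w_n=0$ on $\partial U_n$ and for $|x|\ge Ct$;*
- *$|w_n|\le Ct^{-3/2}$ and $|(i\partial_t+\Delta)w_n|\le Ct^{-7/2}$;*
- *$w_n(t)=V_A(t)$ for $1\le t\le D_n/C$.*

*Proof.* By linearity, we may assume that $A$ is supported either outside $\Gamma$ or in the interior of $\Gamma$.

Suppose first that $A$ is supported outside $\Gamma$. Then for large $n$ the rays from $0$ through $\operatorname{supp}A$ miss $K_n$. This is clear if $K_*$ is bounded. If $K_*$ is a half-space, it holds because $\Gamma=\{x\cdot\nu\le0\}$ and $K_n\subset\{x\cdot\nu_n<0\}$, with $\nu_n\to\nu$. By (4.1), we may take $w_n=V_A$.

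Now suppose that $A$ is supported in the interior of $\Gamma$.

**Step 1: the folding map.** Choose an open set $\Sigma\subset S^2$ that contains the directions of $\operatorname{supp}A$ and whose closure lies in the interior of $\Gamma$. A ray from $0$ with direction $\omega\in\overline\Sigma$ meets the interior of $K_*$. By convexity it enters $K_*$ transversally.

By the implicit function theorem, for large $n$ this ray enters $K_n$ at a point $z=\sigma(\omega)\omega$ where the outward normal $\nu=\nu(\omega)$ satisfies $\omega\cdot\nu<0$. The functions $\sigma/D_n$ and $\nu$ are bounded in each $C^k(\Sigma)$, uniformly in $n$. We omit $n$ from the notation.

Let $R=\mathrm{Id}-2\nu\nu^{T}$, and let $\theta=R\omega$ be the reflected direction. On the set

$$\mathcal B=\{y=\rho\omega:\ \omega\in\Sigma,\ \rho\ge\sigma(\omega)\}$$

define

$$\Phi(y)=z+(\rho-\sigma)\theta .$$

Then $|\Phi(y)|\le|y|$, and $\Phi(y)=y$ when $\rho=\sigma$. Since $\theta\cdot\nu>0$, convexity gives $\Phi(y)\in U_n$ when $\rho>\sigma$.

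*The map $\Phi$ is injective.* Suppose $x=\Phi(\rho\omega)=\Phi(\rho'\omega')$, and let $z'=\sigma(\omega')\omega'$. Convexity gives $\nu\cdot(z'-z)\le0$, so

$$\rho'=|z'|+|x-z'|\ge\omega\cdot z'+\theta\cdot(x-z')=\rho+2(\omega\cdot\nu)\,\nu\cdot(z'-z)\ge\rho .$$

By symmetry $\rho'=\rho$. Equality then forces $|z'|=\omega\cdot z'$, so $\omega'=\omega$.

*The map $\Phi$ expands lengths.* Since $dz$ is tangent to $\partial K_n$, we have $dz=R\,dz=\theta\,d\sigma+\sigma R\,d\omega$. Hence

$$d\Phi=\theta\,d\rho+\sigma R\,d\omega+(\rho-\sigma)\,d\theta,\qquad R\,dy=\theta\,d\rho+\rho R\,d\omega. \tag{4.2}$$

Both $R\,d\omega$ and $d\theta$ are orthogonal to $\theta$. Convexity gives $d\nu\cdot dz\ge0$, so

$$\sigma\,d\theta\cdot R\,d\omega=d\theta\cdot dz=d\omega\cdot dz-2(\omega\cdot\nu)\,d\nu\cdot dz\ge\sigma|d\omega|^2.$$

It follows that $d\Phi\cdot R\,dy\ge d\rho^2+\rho^2|d\omega|^2=|dy|^2$. Therefore $|d\Phi|\ge|dy|$.

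Thus $\Phi$ is a diffeomorphism of $\mathcal B$ onto a relatively open subset of $\overline{U_n}$. Let $Y$ be its inverse and let $\mathcal J=|\det DY|$. By (4.2), $D\Phi=R$ where $\rho=\sigma$, so $\mathcal J=1$ there. Also $\theta\cdot d\Phi=d\rho$, which says that $\nabla|Y|=\theta$.

Since $\Phi=\rho\theta+\sigma(\omega-\theta)$ and $\rho\ge D_n$, we have $|\partial^\alpha\Phi|\le C_\alpha|y|^{1-|\alpha|}$. Together with $\|DY\|\le1$, this gives

$$\mathcal J\sim1,\qquad|\partial^\alpha Y|\le C_\alpha|Y|^{1-|\alpha|},\qquad|\partial^\alpha\mathcal J^{1/2}|\le C_\alpha|Y|^{-|\alpha|}, \tag{4.3}$$

uniformly in $n$.

**Step 2: the reflected wave.** On $\Phi(\mathcal B)$ define

$$w^{\rm ref}(t,x)=\mathcal J(x)^{1/2}\,V_A(t,Y(x))=e^{i\varphi}b,\qquad\varphi=\frac{|Y|^2}{4t},\quad b=t^{-3/2}\mathcal J^{1/2}A(Y/t).$$

For $t$ in a bounded interval, this function is supported in a compact subset of $\Phi(\mathcal B)$. So it extends smoothly by zero to $\overline{U_n}$. With $\xi=2t\nabla\varphi=|Y|\theta$, we have

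$$(i\partial_t+\Delta)w^{\rm ref}=e^{i\varphi}\Big[-\big(\varphi_t+|\nabla\varphi|^2\big)b+\frac it\Big(tb_t+\xi\cdot\nabla b+\tfrac12b\operatorname{div}\xi\Big)+\Delta b\Big].$$

The first term vanishes because $|\nabla|Y||=1$.

The field $\xi$ is the push-forward under $\Phi$ of the radial field $y=\rho\,\partial_\rho$, which has divergence $3$. Therefore $(\xi\cdot\nabla)Y=Y$, and the change of variables formula for the divergence gives $\operatorname{div}(\mathcal J\xi)=3\mathcal J$. Hence

$$(t\partial_t+\xi\cdot\nabla)\big[A(Y/t)\big]=0,\qquad\xi\cdot\nabla\mathcal J^{1/2}+\tfrac12\mathcal J^{1/2}\operatorname{div}\xi=\tfrac32\mathcal J^{1/2}.$$

Since $t\partial_t\,t^{-3/2}=-\frac32t^{-3/2}$, the second term also vanishes.

On the support of $b$ we have $|x|\le|Y|\sim t$. So (4.3) gives $|b|\lesssim t^{-3/2}$ and $|\Delta b|\lesssim t^{-7/2}$.

**Step 3: the boundary condition.** Let $w^{\rm in}$ equal $V_A$ on $\{\rho\omega:\omega\in\Sigma,\ 0<\rho\le\sigma(\omega)\}$, and let it vanish elsewhere in $\overline{U_n}$. The points just beyond the surface $\rho=\sigma$ lie in the interior of $K_n$, so $w^{\rm in}$ is smooth on $\overline{U_n}$. By (4.1), it obeys the required bounds. Put

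$$w_n=w^{\rm in}-w^{\rm ref}.$$

At the boundary points $z=\sigma(\omega)\omega$ we have $Y(z)=z$ and $\mathcal J=1$, so the two terms cancel. At all other boundary points both terms vanish.

Finally, if $t\le D_n/C$ with $C$ large, then $V_A(t)$ is supported in $|x|<D_n$. In that case $w^{\rm in}(t)=V_A(t)$ and $w^{\rm ref}(t)=0$. ∎

*End of the proof of Proposition 4.1.* The formula for the free propagator says that $e^{it\Delta}\psi=V_{A_t}(t)$, where

$$A_t(y)=(4\pi i)^{-3/2}\int e^{-ix\cdot y/2}e^{i|x|^2/4t}\psi(x)\,dx.$$

By Plancherel's theorem, $A_t$ converges in $L^2$ to some $A_\infty$ as $t\to\infty$. Let $\varepsilon>0$. Since $\partial\Gamma$ is a closed null set, we can choose $A\in C_c^\infty(\mathbb R^3\setminus\partial\Gamma)$ with $\|A-A_\infty\|_2<\varepsilon$. The functions given by Lemma 4.2 satisfy

$$\|w_n(t)\|_p^q\le C_At^{-2},\qquad\|(i\partial_t+\Delta_{U_n})w_n(t)\|_2\le C_At^{-2}.$$

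Fix $T\ge1$. For large $n$ we have $w_n(T)=V_A(T)$. By Lemma 2.3(b), $\ell_n(T)\to V_{A_T}(T)$ in $L^2$. Applying Duhamel's formula and Theorem A to $\ell_n-w_n$ gives

$$\limsup_{n\to\infty}\|\ell_n\|_{L^q([T,\infty);L^p)}\lesssim\|A_T-A\|_2+C_A\big(T^{-1}+T^{-1/q}\big).$$

Let $T\to\infty$ and then $\varepsilon\to0$. ∎

## 5. Induction on energy

Let $L(E)$ be the supremum of $S_I(u)$ over all solutions in $\Omega$, on compact intervals $I$, with $E(u)\le E$. By scaling, $L$ is the same for every copy of $\Omega$.

It suffices to prove that $L(E)<\infty$ for all $E$. Indeed, Lemma 2.2 then gives global existence, uniqueness and scattering, and (2.4) gives $\iint|u|^{10}\le6E\,L(E)$. So suppose, for a contradiction, that

$$E_c:=\sup\{E\ge0:L(E)<\infty\}<\infty.$$

From now on all solutions have energy at most $E_c+1$, and constants may depend on $E_c$.

Call a solution *tame* on $I$ if

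$$\mu(u(t),r)\le\eta\qquad\text{for all }t\in I\text{ and }0<r\le1,$$

where $\eta>0$ is fixed by the next lemma.

**Lemma 5.1.** *If $\eta$ is small enough, then every tame solution on a compact interval $I$ satisfies*

$$S_I(u)\le1+16\,S_I(e^{\Delta_U}u)\le1+C|I|. \tag{5.1}$$

*Proof.* Let $J\subset I$ be an interval with $S_J(u)=1$. Then $\|F(u)\|_{L^1(J;H)}\lesssim1$, so $\|Z(u)\|_{L^3(J)}\lesssim1$ by (2.3). By (2.2), $S_J(u-e^{\Delta_U}u)\le C\eta\le\frac1{16}$ when $\eta$ is small. The triangle inequality in $L^4L^\infty$ now gives $S_J(e^{\Delta_U}u)\ge\frac1{16}$.

The interval $I$ contains $\lfloor S_I(u)\rfloor$ non-overlapping intervals of this kind, which proves the first inequality. The second follows from (2.1) with $p=6$. ∎

By Rellich's theorem and the decay of the Gaussian,

$$f_n\rightharpoonup f\quad\Longrightarrow\quad\big(e^{r^2\Delta}|f_n|\big)(x)\to\big(e^{r^2\Delta}|f|\big)(x)\quad\text{for all }x\text{ and }r. \tag{5.2}$$

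So tameness passes to weak limits. The next proposition shows that failure to scatter does too.

**Proposition 5.2.** *Let $U_n\to U$, and let $u_n$ be tame solutions on $[0,b_n]\times U_n$ such that*

$$\limsup_{n\to\infty}E(u_n)\le E_c,\qquad S_{[0,b_n]}(u_n)\to\infty,\qquad u_n(0)\rightharpoonup\phi\ne0.$$

*Then the solution $v$ in $U$ with $v(0)=\phi$ exists and is tame on $[0,\infty)$. Moreover $E(v)\le E_c$, $u_n(t)\rightharpoonup v(t)$ for every $t\ge0$, and*

$$S_{[0,\infty)}(v)=\infty.$$

*Proof.* By (5.1), $b_n\to\infty$, and $S_{[0,T]}(u_n)\le1+CT$ for $T\le b_n$. So Lemma 2.3(a), (5.2), and weak lower semicontinuity of the energy give every assertion except the last.

Suppose that $S_{[0,\infty)}(v)<\infty$. Then $v_+=\lim_{t\to\infty}e^{-it\Delta_U}v(t)$ exists in $H(U)$. It is nonzero because $E(v)>0$. Choose $\psi\in C_c^\infty(U)$ so close to $v_+$ that

$$3\delta:=\operatorname{Re}\langle v_+,\psi\rangle_H-\tfrac12\|\psi\|_H^2>0.$$

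Put $\ell_n=e^{it\Delta_{U_n}}\psi$ and $\ell=e^{it\Delta_U}\psi$. Pass to the subsequence given by Proposition 4.1.

**Removing $\ell_n$ lowers the energy.** For fixed $T$, expanding the energy gives

$$E\big(u_n(T)-\ell_n(T)\big)\le E(u_n)-\operatorname{Re}\langle u_n(T),\ell_n(T)\rangle_H+\tfrac12\|\psi\|_H^2+C_\psi\|\ell_n(T)\|_6.$$

We know that $u_n(T)\rightharpoonup v(T)$, and $\ell_n(T)\to\ell(T)$ strongly by Lemma 2.3(b). So the upper limit of the right side is at most

$$E_c-\operatorname{Re}\langle e^{-iT\Delta_U}v(T),\psi\rangle_H+\tfrac12\|\psi\|_H^2+C_\psi\|\ell(T)\|_6 .$$

Now $\int\|\ell\|_6^6\,dt\le\|\psi\|_2^2\,S_{\mathbb R}(\ell)<\infty$. Hence there are arbitrarily large $T$ for which the last display is at most $E_c-2\delta$. Call such $T$ *good*.

For good $T$ and large $n$, let $\tilde u_n$ be the solution in $U_n$ with $\tilde u_n(T)=u_n(T)-\ell_n(T)$. Its energy is at most $E_c-\delta$. By the definition of $E_c$ and Lemma 2.2(b), it is global and

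$$S_{\mathbb R}(\tilde u_n)\le\Lambda:=L(E_c-\delta)<\infty.$$

**Comparing $u_n$ with $\tilde u_n$.** Put $M=2+16(\Lambda^{1/4}+1)^4$, which does not depend on $T$. Since $S_{[T,b_n]}(u_n)\to\infty$, for large $n$ there is an interval $J_n=[T,T_n]\subset[0,b_n]$ with $S_{J_n}(u_n)=M$. By (2.1), (2.4) and Lemma 2.2(a),

$$\|e^{\Delta_{U_n}}(u_n-\tilde u_n)\|_{L^4(J_n;L^\infty)}\le C\|u_n-\tilde u_n\|_{L^4(J_n;L^3)}\le C(M)\,\|\ell_n\|_{W([T,\infty))}.$$

By Proposition 4.1, we can fix a good $T$ so large that the right side is at most $1$ for all large $n$. The heat flow is a contraction on $L^\infty$, so

$$S_{J_n}(e^{\Delta_{U_n}}u_n)\le(\Lambda^{1/4}+1)^4.$$

Then (5.1) gives $M=S_{J_n}(u_n)\le M-1$, a contradiction. ∎

Next we make an arbitrary sequence tame, by rescaling at its smallest scale of concentration.

**Proposition 5.3.** *Let $U$ be a copy of $\Omega$. Let $u_n$ be solutions in $U$ on compact intervals $I_n$, with $\limsup E(u_n)\le E_c$ and $S_{I_n}(u_n)\to\infty$. Then:*

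*(a) in some copy of $\Omega$ there is a tame solution $v$ on $[0,\infty)$ with $E(v)\le E_c$ and $S_{[0,\infty)}(v)=\infty$;*

*(b) there are $t_n\in I_n$ such that a subsequence of $u_n(t_n)$ has a nonzero weak limit.*

*Proof.* Discarding finitely many terms, we may assume $S_{I_n}(u_n)>1$. Put $\mu_n(r)=\sup_{t\in I_n}\mu(u_n(t),r)$. This function has three properties.

- It is continuous in $r$, because the Gaussian depends continuously on $r$ in $L^{6/5}$.
- It tends to $0$ as $r\to0$. Indeed, $u_n(I_n)$ is compact in $L^6$, and $\mu(f,r)\lesssim\min\{\|f\|_6,\ r^{1/2}\|f\|_\infty\}$.
- It exceeds $\eta$ somewhere. Otherwise every rescaling of $u_n$ would be tame, and (5.1) would give $S_{I_n}(u_n)\le1+C|I_n|\lambda^{-2}$ for every $\lambda>0$.

So there is a smallest $\lambda_n>0$ with $\mu_n(\lambda_n)=\eta$. Choose $t_n\in I_n$ and $x_n\in\mathbb R^3$ with

$$\lambda_n^{1/2}\big(e^{\lambda_n^2\Delta}|u_n(t_n)|\big)(x_n)\ge\eta/2.$$

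The rescaled solutions

$$v_n(t,x)=\lambda_n^{1/2}u_n(t_n+\lambda_n^2t,\ x_n+\lambda_nx)\qquad\text{in }U_n=\lambda_n^{-1}(U-x_n)$$

are tame, and $(e^\Delta|v_n(0)|)(0)\ge\eta/2$. Along a subsequence $v_n(0)\rightharpoonup\phi$, and $\phi\ne0$ by (5.2). This excludes type 5, so we may assume $U_n\to U_\infty$.

Along a further subsequence, $S(v_n)\to\infty$ on one side of $t=0$. By time reversal, we may assume it is the side $t\ge0$. Proposition 5.2 then gives a tame solution $v$ on $[0,\infty)\times U_\infty$ with $E(v)\le E_c$ and $S_{[0,\infty)}(v)=\infty$.

By Theorem B and uniqueness, $U_\infty$ is not flat. So it is a copy of $\Omega$, which proves (a). The convergence is therefore of type 3, which means that $\lambda_n\to\lambda\in(0,\infty)$ and $x_n\to x_\infty\in\mathbb R^3$. Hence

$$u_n(t_n)\rightharpoonup\lambda^{-1/2}\phi\big((\cdot-x_\infty)/\lambda\big)\ne0,$$

which proves (b). ∎

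*Proof of Theorem 1.* Since $L(E_c+\frac1n)=\infty$ for every $n$, there is a sequence as in Proposition 5.3. Let $v$ be the solution given by part (a), and let $U$ be its domain. Translate so that $0\notin U$.

There is $\kappa>0$ such that every solution $w$ in $U$ on a compact interval $I$ satisfies

$$E(w)\le E_c\ \text{ and }\ \sup_{t\in I}m(w(t))\le\kappa\quad\Longrightarrow\quad S_I(w)\le1/\kappa. \tag{5.3}$$

Indeed, counterexamples with $\kappa=1/n$ would contradict Proposition 5.3(b), because $m$ is continuous under weak convergence and vanishes only at $0$.

Since $S_{[0,\infty)}(v)=\infty$, (5.3) shows that the closed set

$$\mathcal T=\{t\ge0:\ m(v(t))\ge\kappa\}$$

is nonempty. We claim that for every $n$ there is $a_n\in\mathcal T$ with $\mathcal T\cap(a_n,a_n+n]=\emptyset$. If this failed for some $n$, then $\mathcal T$ would meet every closed interval of length $n$ to the right of $\min\mathcal T$. As $m(v(t))$ is Lipschitz, $\int_0^Tm(v(t))\,dt$ would then grow linearly in $T$. This contradicts Lemma 3.1(a).

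Consider the tame solutions $v(a_n+\cdot)$ on intervals $[0,b_n]$ chosen so long that $S\ge n$. Along a subsequence $v(a_n)\rightharpoonup\phi$. Since $m(\phi)\ge\kappa$, we have $\phi\ne0$. Proposition 5.2, with $U_n=U$, gives a solution $w$ on $[0,\infty)\times U$ such that

$$E(w)\le E_c,\qquad S_{[0,\infty)}(w)=\infty,\qquad m(w(t))=\lim_{n\to\infty}m(v(a_n+t))\le\kappa\quad\text{for all }t>0.$$

This contradicts (5.3). Hence $L(E)<\infty$ for every $E$, and Theorem 1 is proved. ∎
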